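\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\uxi}{\underline\xi}
\newcommand{\dist}{\operatorname{dist}}

\title{Branching random walk with non-local competition:\\ a comparison principle and an exact shape theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider particles on $\Z^d$ which branch, disperse, and are killed at a rate that depends on the other particles around them, possibly at arbitrarily large distances. The system is not monotone, so the classical route to a shape theorem is closed. We prove that, on survival, the rescaled occupied set nevertheless converges almost surely to a deterministic convex body. This holds in every dimension and at every population density, provided that dispersal is fast and has exponential tails and that the killing rate saturates. The main tool is a comparison principle: although the semigroup does not preserve increasing functions, it preserves a smaller cone, defined by Harnack inequalities for the effect of one additional particle.
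\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} 60K35; 60J80; 92D25.

\section{Introduction}

\subsection{Definition of the model}

We study a version of the \emph{branching random walk with non-local competition} (BRWNLC) of Maillard and Penington \cite{MP24}, which is a lattice form of the Bolker--Pacala--Dieckmann--Law model \cite{BP97}. A configuration is a finitely supported function $\xi:\Z^d\to\N_0$, and $\xi(x)$ counts the particles at $x$. The parameters are a rate $\gamma>0$, probability distributions $p$ on $\Z^d$ and $q$ on $\Z^d\times\Z^d$, a kernel $\Lambda:\Z^d\to[0,\infty)$ and a function $\Phi:[0,\infty)\to(0,\infty)$. In configuration $\xi$, a particle at $x$ behaves as follows.
\begin{itemize}
\item It \emph{branches} at rate $1$. It is then replaced by two particles at $x+y$ and $x+y'$, where $(y,y')$ has law $q$.
\item It \emph{jumps} to $x+y$ at rate $\gamma p(y)$.
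\item It is \emph{killed} at rate $\Phi\big(\sum_y(\xi-\delta_x)(y)\Lambda(x-y)\big)$.
\end{itemize}
We write $(\xi_t)_{t\ge0}$ for the resulting Markov process and $\P_\xi$ for its law when $\xi_0=\xi$.

Throughout, $\|\cdot\|$ is the $\ell^1$ norm and $\mathbf e$ denotes one of the $2d$ unit vectors of $\Z^d$. We assume that for some $\theta>0$ and $\Gamma\ge1$,
\begin{equation}\label{eq:pq}
\begin{aligned}
\text{(i)}\quad&\textstyle\sum_x x\,p(x)=0,\\
\text{(ii)}\quad&\textstyle\sum_x e^{\theta\|x\|}p(x)+\sum_{x,y}e^{\theta(\|x\|+\|y\|)}q(x,y)<\infty,\\
\text{(iii)}\quad&p(x+\mathbf e)\le\Gamma p(x)\ \text{ and }\ q(x+\mathbf e,y+\mathbf e)\le\Gamma q(x,y)\quad\forall x,y,\mathbf e.
\end{aligned}
\end{equation}
The basic example is the exponential kernel $p(x)\propto e^{-a\|x\|}$ with $q=p\otimes p$. Note that (iii) forces $p>0$ everywhere.

The function $\Phi$ is non-decreasing, and for some $M<\infty$,
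\begin{equation}\label{eq:Phi}
0<m:=\Phi(0)<1<\sup\Phi\le M,\qquad \Phi(k+h)-\Phi(k)\le\frac{Mh}{1+k}\quad\forall k,h\ge0 .
\end{equation}
For instance, $\Phi(k)=m+\min(k,K)$ is the logistic killing rate, saturated at an arbitrary level $K\ge1$.

Finally, let $N=1/\sum_x\Lambda(x)$, which measures the population density. Given $\lambda,\kappa,R>0$, we consider the conditions
\begin{equation}\label{eq:Lambda}
N\ge1,\qquad N\Lambda(0)\ge\lambda,\qquad N\Lambda(x)\le e^{-\kappa\|x\|}\ \text{ for }\|x\|\ge R .
\end{equation}
These have the same form as in \cite{MP24}, except that $N$ need not be large.

If $\Phi(\Lambda(x))>m$ for some $x\ne0$, the process is not monotone, whatever the value of $\gamma$. Indeed, for small $t$ the probability that $x$ is occupied at time $t$ is smaller under $\P_{\delta_x+\delta_0}$ than under $\P_{\delta_x}$.

\subsection{Main results}

Let $d_H$ denote the Hausdorff distance. We say that the process \emph{survives} if $\xi_t\not\equiv0$ for all $t$.

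\begin{theorem}[Shape theorem]\label{th:shape}
Let $d\ge1$ and $\lambda>0$, and let $p,q,\Phi$ satisfy \eqref{eq:pq} and \eqref{eq:Phi}. There exist $\kappa>0$ and, for every $R>0$, a constant $\gamma_0<\infty$ with the following property. Suppose that $\gamma\ge\gamma_0$ and that $\Lambda$ satisfies \eqref{eq:Lambda}. Then there is a deterministic compact convex set $S\subset\R^d$, with $0$ in its interior, such that for every $\xi\not\equiv0$ the process survives with positive $\P_\xi$-probability, and
\[
\lim_{t\to\infty}d_H\Big(\frac1t\{\xi_t>0\},\,S\Big)=0\qquad\P_\xi\text{-almost surely on survival.}
\]
\end{theorem}

The second theorem is the substitute for monotonicity. A \emph{pruned process} $(\uxi_t)_{t\ge0}$ is one whose particles branch, jump and are killed as above, with rates computed from $\uxi_t$ itself, and from which particles may also be removed at any time by an arbitrary non-anticipating rule. Removed particles no longer compete. Examples are the BRWNLC itself and any system with the same branching and jumps but larger killing rates.

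\begin{theorem}[Comparison principle]\label{th:comp}
In the setting of Theorem~\ref{th:shape}, there is $c>0$ such that for every configuration $\xi$, every pruned process with $\uxi_0\le\xi$ and every $t\ge0$, the following hold.
\begin{enumerate}
\item[(a)] If $h:\Z^d\to[0,1]$ satisfies $h(x+\mathbf e)\le\Gamma h(x)$ for all $x,\mathbf e$, then
$\E_\xi\big[e^{-\langle\xi_t,h\rangle}\big]\le\E\big[e^{-\langle\uxi_t,h\rangle}\big]$.
\item[(b)] For every finite $B\subset\Z^d$, we have $\P_\xi(\xi_{t+1}(B)>0)\ge c\,\P(\uxi_t(B)>0)$.
\item[(c)] $\P_\xi((\xi_t)\text{ survives})\ge\P((\uxi_t)\text{ survives})$.
\end{enumerate}
\end{theorem}

Thus no culling strategy can improve the chance of survival, even though culling relieves competition.

We can also compare $S$ with the shape found by Biggins \cite{Big78} in the absence of competition. Let $(X_t)$ be the random walk started at $0$ which takes steps with law $p$ at rate $\gamma$, and steps distributed as each of the two marginals of $q$ at rate $1$. Let $I(v)=\sup_u(\langle u,v\rangle-\log\E[e^{\langle u,X_1\rangle}])$ and $\mathcal I=\{I\le1-m\}$.

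\begin{cor}[Large density]\label{cor:N}
In the setting of Theorem~\ref{th:shape}, fix $\gamma\ge\gamma_0$ and a kernel $\Lambda_1$ of total mass one satisfying \eqref{eq:Lambda}. Let $S_N$ be the shape for $\Lambda=\Lambda_1/N$. Then $S_N$ is non-decreasing in $N\ge1$, and $d_H(S_N,\mathcal I)\to0$ as $N\to\infty$.
\end{cor}

\subsection{Discussion and comparison with the literature}

\paragraph{Previous works on the spread of the population.}
Maillard and Penington \cite{MP24} consider finite-range jumps, on-site branching and a linear killing rate. For every $\delta>0$ and $N$ large enough, they show that with probability at least $1-\delta$, the rescaled occupied set eventually stays within $\delta$ of the shape of the model without competition. This does not say whether the set converges for fixed $N$. Birkner, Callegaro and \v Cern\'y \cite{BCC26} point out that even the existence of a linear speed is open for that model. They prove a shape theorem for a class of non-monotone, discrete-time, finite-range systems in dimension one.

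\paragraph{Shape theorems without monotonicity.}
The standard proofs \cite{Ric73,DG82,GM12} restart a growth model from a subset of its current state, and use monotonicity to see that this can only slow it down. In dimension one, a coupling of fronts can replace this step \cite{BCC26}. In higher dimensions, each part of the front keeps interacting with the parts next to it. Kesten and Sidoravicius \cite{KS08} obtained a shape theorem without literal subadditivity for a particular infection model. To our knowledge, Theorem~\ref{th:shape} is the first exact shape theorem in dimensions $d\ge2$ for a particle system with non-local competition.

Fast motion is a familiar regime for non-monotone systems since the work of Durrett and Neuhauser \cite{DN94}, where it gives an approximation by a reaction-diffusion equation. Here it gives exact inequalities, valid for all times at a fixed value of $\gamma$.

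\paragraph{What is not proved.}
Our assumptions exclude the precise model of \cite{MP24}, and we do not settle the existence of a speed for it. Besides $\gamma$ being large, there are three differences: jumps have unbounded range, children are sometimes both displaced at birth, and the killing rate is bounded. Each can be made as slight as one wishes. One may add an exponential tail of arbitrarily small weight to a centred finite-range kernel, take $q=(1-\ep)\delta_{(0,0)}+\ep\,p\otimes p$, and let $\Phi$ saturate at an arbitrarily high level. However, $\kappa$ and $\gamma_0$ depend on these choices, and all three are used in Section~\ref{sec:cone}. Our value of $\gamma_0$ is also exponentially large in $R$.

\paragraph{Related methods.}
Forms of monotonicity have been found in non-monotone population models by truncation \cite{Eth04} and by thinning \cite{AS12}. Birkner and Depperschmidt \cite{BD07} obtain complete convergence for a discrete-time model with almost local competition by a coupling argument. Our method is different from these. It borrows the use of invariant cones of functions with bounded ratios from the theory of transfer operators \cite{Liv95}. It is also close in spirit to discrete maximum principles in which small entries of the wrong sign are absorbed by the others \cite{Lor77}. The variance estimate in Section~\ref{sec:shape} is an idea of Kesten and Hammersley \cite{Ham74}, and the block construction in Section~\ref{sec:blocks} is of the type introduced in \cite{BD88}.

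\subsection{Proof outline}

\paragraph{The effect of one particle.}
For a function $f$ of the configuration, let $w(\zeta,x)=\E_{\zeta+\delta_x}[f(\xi_t)]-\E_\zeta[f(\xi_t)]$. We want to show that $w\ge0$. The function $w$ solves a linear equation with one term of the wrong sign, which arises when the additional particle kills a neighbour. This term involves $w$ at the state in which the two particles have exchanged roles. It is harmless if moving any particle by one step changes $w$ by at most a fixed factor $H$.

\paragraph{Propagating the Harnack inequality.}
By \eqref{eq:pq}(iii), a particle forgets a unit displacement, at the cost of a factor $\Gamma$, as soon as it jumps or branches. This produces a restoring term of order $\gamma H$. Moving a particle also changes the killing rates of the others. To control that, we need a second inequality: deleting a particle multiplies $w$ by at most $A$. It is maintained by the intrinsic mortality $m$, with $A$ of order $\gamma/m$. Since the restoring term and $A$ are both linear in $\gamma$, the two inequalities support each other with $H$ independent of $\gamma$. Taking $\gamma$ large then absorbs the term of the wrong sign.

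\paragraph{From comparison to the shape.}
Consider the expected distance from the population to a target, in the \emph{worst case} over all initial configurations with a large colony at the origin. This quantity is subadditive with or without monotonicity, and its limit defines $S$. It shows directly that the population fills $tS$. The comparison principle gives the converse: a single particle cannot do better than the worst configuration.

\subsection{Overview of the article}

Section~\ref{sec:prelim} constructs the process and collects two estimates. Section~\ref{sec:shape} proves Theorem~\ref{th:shape}, relying on Theorem~\ref{th:comp} and on a growth estimate, Proposition~\ref{prop:growth}. Section~\ref{sec:cone} proves Theorem~\ref{th:comp}. Section~\ref{sec:blocks} proves Proposition~\ref{prop:growth} and Corollary~\ref{cor:N}.

\subsection{Notation}

We write $|\xi|$ for the number of particles, $\xi(B)=\sum_{x\in B}\xi(x)$ and $\langle\xi,h\rangle=\sum_x\xi(x)h(x)$. The generator of the BRWNLC is $\mathcal L$ and its semigroup is $(P_t)$. Unless stated otherwise, $c$ and $C$ are positive constants which depend only on the parameters of the model and may change from line to line.

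\section{Construction and first estimates}\label{sec:prelim}

\subsection{The underlying branching random walk}

Give each particle independent Poisson clocks of rates $1$, $\gamma$ and $M$. The first two trigger branching and jumps. When the third rings, the particle is killed with probability equal to its current killing rate divided by $M$. This constructs the BRWNLC inside the \emph{free} branching random walk, in which the third clock is ignored.

In the free process, the number of descendants of one particle at time $t$ is a Yule process, with mean $e^t$ and second moment at most $2e^{2t}$. By the many-to-one formula, the expected number of descendants whose ancestral path has a given property is $e^t$ times the probability that $(X_s)_{s\le t}$ has this property.

\begin{lemma}[Finite speed]\label{lem:speed}
There is $C_0<\infty$ such that the following hold almost surely, for any initial configuration.
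\begin{enumerate}
\item[(a)] For all large $t$, every particle of $\xi_t$ is within distance $C_0t$ of the origin.
\item[(b)] For each $\ep>0$ there is a deterministic $\delta>0$ such that, for all large $t$ and all $s\in[t,(1+\delta)t]$, every particle of $\xi_s$ is within distance $\ep t$ of a particle of $\xi_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the many-to-one formula and Markov's inequality to the total length of the steps along a line of descent. By \eqref{eq:pq}(ii),
\begin{equation}\label{eq:far}
\P(\text{a descendant of a given particle travels further than $r$ within time $s$})\le e^{Cs-\theta r}.
\end{equation}
Part (a) follows by the Borel--Cantelli lemma.

Since $\sup\Phi>1$ and $\Lambda(0)>0$, there is $\eta>0$ such that $n\Phi(\Lambda(0)(n-1))\ge(1+\eta)n-C$ for all $n\ge1$. Let $\bar q$ be the sum of the two marginals of $q$, and let $\mu_t(x)=\E[\xi_t(x)]$. Then
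\[
\partial_t\mu_t\le(\gamma p+\bar q)*\mu_t-(\gamma+2+\eta)\mu_t+C .
\]
The kernel $\gamma p+\bar q$ has mass $\gamma+2$, so $\mu_t(x)$ is bounded uniformly in $t$ and $x$. Hence the expected number of particles within distance $C_0n$ of the origin at time $n$ is $O(n^d)$. Apply \eqref{eq:far} to each of them, with $r=\ep n/2$ and $s=2\delta n$, where $\delta$ is small. Almost surely, for all large integers $n$, none of them has a descendant that travels further than $\ep n/2$ by time $n+2\delta n$. Taking $n=\lfloor t\rfloor$ gives (b).
\end{proof}

\subsection{A smooth count of occupied sites}

The comparison principle will not apply to indicator functions. For a finite set $Y\subset\Z^d$, we therefore replace the number of occupied sites of $Y$ by
\[
G_Y(\xi)=\sum_{y\in Y}\Big(1-\exp\Big(-\sum_x\xi(x)p(y-x)\Big)\Big).
\]
One unit of time converts this smooth count into a true one.

\begin{lemma}\label{lem:convert}
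Let $W$ be the number of sites of $Y$ that are occupied at time $1$. Then $\E_\xi[e^{-W}]\le e^{-cG_Y(\xi)}$ for all $\xi$ and $Y$. In particular, $\P_\xi(W\ge1)\ge1-e^{-cG_Y(\xi)}$.
\end{lemma}

\begin{proof}
Let $c_1=\gamma e^{-(\gamma+1+M)}\le1$. With probability $c_1p(y-x)$, a particle started at $x$ makes exactly one jump during $[0,1]$, to $y$, and its other clocks do not ring. This happens independently for different particles. Let $E_y$ be the event that some particle reaches $y$ in this way. By concavity,
\[
\P(E_y)\ge1-e^{-c_1\sum_x\xi(x)p(y-x)}\ge c_1G_{\{y\}}(\xi).
\]
When independent, not necessarily identically distributed balls are placed in bins, the occupation numbers are negatively associated \cite{DR98}. Hence
\[
\E[e^{-W}]\le\prod_{y\in Y}\E\big[e^{-\mathbf 1_{E_y}}\big]\le\exp\Big(-(1-e^{-1})\sum_{y\in Y}\P(E_y)\Big).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th:shape} (subadditivity)}\label{sec:shape}

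Let $\mathbf e_1$ be the first coordinate vector. Given $L\in\N$ and $\alpha\in(0,1)$, we say that a site $x$ is \emph{$k$-good} for $\xi$ if
\[
G_{Y(x,k)}(\xi)\ge\alpha k,\qquad\text{where }Y(x,k)=\{x+2jL\mathbf e_1:1\le j\le k\}.
\]
The following result says that large colonies persist. It is proved in Section~\ref{sec:blocks}.

\begin{prop}\label{prop:growth}
In the setting of Theorem~\ref{th:shape}, there exist $L$, $\alpha$, $k_0$ and $C_1$ such that the following hold.
\begin{enumerate}
\item[(i)] If $x$ is $k$-good for $\xi$ and $t\ge C_1(k+k')$, then
\[
\P_\xi(x\text{ is not $k'$-good for }\xi_t)\le C(e^{-ck}+e^{-ck'}).
\]
\item[(ii)] If $\xi(x)\ge1$, $k\ge k_0$ and $t\ge C_1k$, then $\P_\xi(x\text{ is $k$-good for }\xi_t)\ge c$.
\item[(iii)] There is $v_0>0$ such that for every $\mathbf e$,
$\liminf_{t\to\infty}\P_{\delta_0}\big(\dist(tv_0\mathbf e,\{\xi_t>0\})\le\sqrt t\,\big)>0$.
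\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:shape}]
By Proposition~\ref{prop:growth}(ii), the probability of being non-empty at time $t$ does not tend to zero. So survival has positive probability from every $\xi\not\equiv0$.

\paragraph{Step 1: definition of the shape.}
Let $t_n=n-n^{2/3}$ and $k_n=\lceil n^{1/3}\rceil$. For $z\in\R^d$, let $D_n(z)$ be the minimum of $\|z\|$ and the distance from $z$ to the set of sites that are $k_n$-good for $\xi_{t_n}$. For $i=1,2$, set
\[
a_i(n,z)=\sup\big\{\E_\xi[D_n(z)^i]:\ 0\text{ is $k_n$-good for }\xi\big\}.
\]

We will follow a good site through two kinds of operation.
\begin{itemize}
\item To \emph{wait} is to stay at the same site and use Proposition~\ref{prop:growth}(i) to pass from $k$-goodness to $k'$-goodness.
\item A \emph{run of type $(n,z)$} starts at a $k_n$-good site $x$, lasts for time $t_n$, and ends at the $k_n$-good site closest to $x+z$. Its \emph{error} $D$ is the corresponding space-time translate of $D_n(z)$.
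\end{itemize}
The error of a run satisfies $D\le\|z\|$, and its $i$-th conditional moment given the past is at most $a_i(n,z)$. For large $n$, outside an event of probability $Ce^{-ck_n}$, the site $x$ is still $k_n$-good at the end of the run. In that case the run ends at distance exactly $D$ from $x+z$. If a run or a wait fails, we stop and set all later errors to zero.

Let $n=n_1+n_2$ with $1/2\le n_1/n_2\le2$, and let $z=z_1+z_2$. Then $t_n-t_{n_1}-t_{n_2}\ge cn^{2/3}$, which is much larger than $k_n$. For large $n$, starting from a $k_n$-good origin, we can therefore fill the time $t_n$ with a wait, a run of type $(n_1,z_1)$, a wait, a run of type $(n_2,z_2)$ and a last wait, ending at a $k_n$-good site. Outside an event of probability $Ce^{-cn^{1/3}}$, the variable $D_n(z)$ is at most the sum of the two errors. Hence
\begin{align}
a_1(n,z)&\le a_1(n_1,z_1)+a_1(n_2,z_2)+C\|z\|e^{-cn^{1/3}},\label{eq:sub1}\\
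a_2(n,z)&\le a_2(n_1,z_1)+a_2(n_2,z_2)+2a_1(n_1,z_1)a_1(n_2,z_2)+C\|z\|^2e^{-cn^{1/3}}.\label{eq:sub2}
\end{align}
After increasing $C$, these hold for small $n$ too.

A theorem of de Bruijn and Erd\H os \cite{dBE52} states that if a non-negative sequence satisfies $b_{n_1+n_2}\le b_{n_1}+b_{n_2}+C$ whenever $1/2\le n_1/n_2\le2$, then $b_n/n$ converges. Thus
\[
\psi(v)=\lim_{n\to\infty}\frac{a_1(n,nv)}n
\]
exists for every $v\in\R^d$. The function $\psi$ is non-negative and $1$-Lipschitz, and $\psi(0)=0$. It is convex by \eqref{eq:sub1} with $n_1=n_2$. We define the closed convex set
\[
S=\{v\in\R^d:\psi(v)=0\}.
\]

\paragraph{Step 2: the inner bound.}
Fix $v\in S$ and $\ep>0$. We claim that, almost surely on survival,
\begin{equation}\label{eq:inner}
\dist(tv,\{\xi_t>0\})\le\ep t\qquad\text{for all large integers }t.
\end{equation}
Fix $i_0$ with $2^{i_0}\ge k_0$. By repeated trials using Proposition~\ref{prop:growth}(ii), on survival there is almost surely an integer time at which some site is $2^{i_0}$-good. A fixed shift in space and time does not affect the claim, since $\ep$ is arbitrary. It therefore suffices to show that if $0$ is $2^{i_0}$-good for $\xi$, then \eqref{eq:inner} holds with $\P_\xi$-probability at least $1-Ce^{-c2^{i_0}}$.

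For $i\ge i_0$, let $\tau_i=3C_1(2^i-2^{i_0})$, and let $E_i$ be the event that $0$ is $2^i$-good at time $\tau_i$. By Proposition~\ref{prop:growth}(i), all the $E_i$ occur with probability at least $1-Ce^{-c2^{i_0}}$.

Take a large integer $t$. Let $n=\lfloor\sqrt t\rfloor$, and choose $i$ with $2^i\le n<2^{i+1}$. On $E_i$, we proceed as follows from time $\tau_i$.
\begin{enumerate}
\item Wait until time $t^{3/4}$, so that $0$ is $k_n$-good.
\item Make $r=\lfloor(t-2t^{3/4})/t_n\rfloor$ consecutive runs of type $(n,nv)$.
\item Wait until time $t-1$, keeping $k_n$-goodness.
\item Use Lemma~\ref{lem:convert} to find a particle at time $t$ within distance $2Lk_n$ of the final site.
\end{enumerate}
The probability that one of these operations fails is at most $Cte^{-ct^{1/6}}$. The errors of the runs lie in $[0,n\|v\|]$, and their conditional means are at most $a_1(n,nv)=o(n)$. By the Azuma--Hoeffding inequality, their sum exceeds $\ep rn/2$ with probability at most $e^{-c'r}$, where $c'=c'(\ep,v)>0$. Since $rn/t\to1$, the probability that $E_i$ occurs and the inequality in \eqref{eq:inner} fails at time $t$ is summable in $t$. The claim follows.

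Together with Lemma~\ref{lem:speed}(a), the claim shows that $S$ is bounded, hence compact.

\paragraph{Step 3: the outer bound.}
Fix $v\notin S$ and $n_0\in\N$, and let $n_j=2^jn_0$. Put $b_j=a_2(n_j,n_jv)/n_j^2$ and $d_j=a_1(n_j,n_jv)/n_j$, so that $d_j^2\le b_j$. By \eqref{eq:sub2}, we have $b_{j+1}\le\frac12b_j+\frac12d_j^2+\ep_j$ with $\sum_j\ep_j<\infty$. Equivalently,
\[
\tfrac12(b_j-d_j^2)\le b_j-b_{j+1}+\ep_j .
\]
Summing over $j$ gives $\sum_j(b_j-d_j^2)<\infty$.

Choose a configuration $\xi^j$ for which $0$ is $k_{n_j}$-good and $\E_{\xi^j}[D_{n_j}(n_jv)]\ge a_1(n_j,n_jv)-1$. Under $\P_{\xi^j}$, the variable $D_{n_j}(n_jv)/n_j$ has mean tending to $\psi(v)>0$, and variance at most $b_j-d_j^2+2\|v\|/n_j$. By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\sum_j\P_{\xi^j}\big(D_{n_j}(n_jv)\le\tfrac34\psi(v)n_j\big)<\infty .
\end{equation}

We now use the comparison principle. Let $n=n_j$ be large, let $s_n=t_n-2-C_1k_n$, and let $B_n$ be the set of sites within distance $\psi(v)n/2$ of $nv$. Start the process from $\xi^j$.
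\begin{itemize}
\item By Lemma~\ref{lem:convert}, with probability at least $c$ there is a particle at time $1$ at some site $y$ with $\|y\|\le2Lk_n$.
\item Given this, Theorem~\ref{th:comp}(b), applied with the BRWNLC started from $\delta_y$ as the pruned process, shows that some site of $y+B_n$ is occupied at time $s_n+2$ with probability at least $c\,\P_{\delta_0}(\xi_{s_n}(B_n)>0)$.
\item Given this, that site is $k_n$-good at time $t_n$ with probability at least $c$, by Proposition~\ref{prop:growth}(ii).
\end{itemize}
If all this happens, then $D_n(nv)\le\psi(v)n/2+2Lk_n\le\frac34\psi(v)n$. So \eqref{eq:cheb} implies
\[
\sum_j\P_{\delta_0}\big(\xi_{s_{n_j}}(B_{n_j})>0\big)<\infty .
\]

Fix $\ep>0$. The compact set $\{u:\|u\|\le C_0,\ \dist(u,S)\ge\ep\}$ is covered by finitely many open balls with centre $v\notin S$ and radius $\psi(v)/2$. Given $n_*\in\N$, let $\mathcal N=\{2^jn_0:j\ge0,\ n_*\le n_0<2n_*\}$. By the Borel--Cantelli lemma and Lemma~\ref{lem:speed}(a), $\P_{\delta_0}$-almost surely,
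\begin{equation}\label{eq:outer}
\text{every particle of $\xi_{s_n}$ is within distance $\ep n$ of $nS$, for all large }n\in\mathcal N .
\end{equation}

\paragraph{Step 4: conclusion.}
We have $s_n/n\to1$, and consecutive elements of $\mathcal N$ have ratio at most $1+1/n_*$. Taking $n_*$ large, Lemma~\ref{lem:speed}(b) extends \eqref{eq:outer} to all times:
\begin{equation}\label{eq:outer2}
\max_{x:\,\xi_t(x)>0}\dist(x/t,S)\to0\qquad\P_{\delta_0}\text{-almost surely on survival.}
\end{equation}
Since $\P_{\delta_0}(\xi_1=\xi)>0$ for every $\xi$, the same holds under $\P_\xi$.

Next, apply \eqref{eq:inner} to the points of a finite $\ep$-net of $S$. By Lemma~\ref{lem:speed}(b) with $s=\lceil t\rceil$, it extends to non-integer times, with $3\ep$ in place of $\ep$. This proves convergence in the Hausdorff distance.

Finally, \eqref{eq:outer2} and Proposition~\ref{prop:growth}(iii) show that $v_0\mathbf e\in S$ for every $\mathbf e$. By convexity, $0$ is in the interior of $S$.
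\end{proof}

\section{Proof of Theorem~\ref{th:comp} (an invariant cone)}\label{sec:cone}

A \emph{marked configuration} is a pair $\omega=(\zeta,x)$. We view it as the configuration $\zeta$ together with a marked particle at $x$. We number the particles of $\zeta$ from $1$ to $|\zeta|$, and write $x_i$ for their positions. The marked particle has number $0$, and $x_0=x$. For a function $f$ of the configuration, let
\[
\nabla f(\zeta,x)=f(\zeta+\delta_x)-f(\zeta).
\]

Let $\Delta_i(\zeta,x)\ge0$ be the increase in the killing rate of particle $i$ of $\zeta$ caused by adding a particle at $x$. For a particle at $y$, the argument of $\Phi$ is at least $\Lambda(0)(\zeta(y)-1)$. Since $\Lambda(0)\le1$, we have $1+\Lambda(0)(\zeta(y)-1)\ge\Lambda(0)\zeta(y)$. So \eqref{eq:Phi} and \eqref{eq:Lambda} give
\begin{equation}\label{eq:influence}
\sum_{i:\,x_i=y}\Delta_i(\zeta,x)\le M\frac{\Lambda(y-x)}{\Lambda(0)},\qquad\sum_i\Delta_i(\zeta,x)\le\beta_0:=\frac M\lambda .
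\end{equation}

We now choose the constants. Let $p_*=\min_{\mathbf e}p(\mathbf e)$, and set
\begin{gather*}
H=e^4\Gamma+\frac{(\beta_0+M)(2/m+1)+1}{p_*},\qquad\kappa=2\log H+1,\\
\beta=M+\beta_0\Big(H^{2R}+\sum_ze^{-\|z\|}\Big).
\end{gather*}
None of these depends on $\gamma$. We require $\gamma_0\ge1+\beta_0+M+\beta+e^4\Gamma$, and for $\gamma\ge\gamma_0$ we set $A=2\gamma/m$. Then $H,A\ge e^4\Gamma$, and
\begin{align}
(H-\Gamma)\gamma p_*&\ge(\beta_0+M)(A+1)+\beta,\label{eq:condH}\\
mA&\ge\gamma+1+\beta_0+M+\beta.\label{eq:condA}
\end{align}
Moreover, by \eqref{eq:Lambda} and \eqref{eq:influence},
\begin{equation}\label{eq:beta}
M+\sum_i\Delta_i(\zeta,x)H^{2\|x_i-x\|}\le\beta\qquad\text{for all }\zeta,x.
\end{equation}

Let $\mathcal C_n$ be the set of functions $f$, bounded on each set $\{|\xi|\le k\}$, such that $w=\nabla f$ satisfies the following for every $\omega=(\zeta,x)$ with $|\zeta|\le n$:
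\begin{align}
w(\omega')&\le Hw(\omega)&&\text{if $\omega'$ is obtained by moving one particle, marked or not, by one step},\label{eq:move}\\
w(\omega')&\le Aw(\omega)&&\text{if $\omega'$ is obtained by deleting one unmarked particle}.\label{eq:delete}
\end{align}
Moving the marked particle there and back gives $w(\omega)\le H^2w(\omega)$, so $w(\omega)\ge0$. Let $\mathcal C$ be the set of bounded functions that belong to every $\mathcal C_n$. All functions in $\mathcal C$ are non-decreasing.

\begin{prop}\label{prop:cone}
If $f\in\mathcal C$, then $P_tf\in\mathcal C$ for all $t\ge0$.
\end{prop}

The next lemma supplies the elements of $\mathcal C$ that we need.

\begin{lemma}\label{lem:test}
The following functions belong to $\mathcal C$:
\begin{enumerate}
\item[(a)] $\xi\mapsto1-e^{-\langle\xi,h\rangle}$, for $h$ as in Theorem~\ref{th:comp}(a);
\item[(b)] $\xi\mapsto\chi(G_Y(\xi))$, where $Y$ is finite and $\chi:[0,\infty)\to\R$ is bounded and differentiable, with $\chi'>0$ and $\log\chi'$ $1$-Lipschitz.
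\end{enumerate}
\end{lemma}

We first deduce the theorem from these two results.

\begin{proof}[Proof of Theorem~\ref{th:comp}]
Let $f\in\mathcal C$. The bounded function $F(s,\zeta)=P_{t-s}f(\zeta)$ satisfies $\partial_sF+\mathcal LF=0$. By Proposition~\ref{prop:cone}, it is non-decreasing in $\zeta$. Hence $F(s,\uxi_s)$ is a martingale plus the sum of the jumps caused by removals, and these jumps are non-positive. Therefore
\begin{equation}\label{eq:compare}
\E[f(\uxi_t)]\le\E[P_tf(\uxi_0)]\le\E_\xi[f(\xi_t)]\qquad\text{for all }f\in\mathcal C .
\end{equation}
Part (a) follows from Lemma~\ref{lem:test}(a).

For (b), use Lemma~\ref{lem:convert}, concavity, and then \eqref{eq:compare} with $f=1-e^{-G_B}$:
\[
\P_\xi(\xi_{t+1}(B)>0)\ge\E_\xi\big[1-e^{-cG_B(\xi_t)}\big]\ge c\,\E_\xi\big[1-e^{-G_B(\xi_t)}\big]\ge c\,\E\big[1-e^{-G_B(\uxi_t)}\big].
\]
If $\uxi_t(B)>0$, then $G_B(\uxi_t)\ge1-e^{-p(0)}$, which gives (b).

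For (c), note that particles are killed at rate at least $m$. A pruned process with at most $n$ particles therefore dies out within one time unit with probability at least $c(n)>0$. So its size tends almost surely to $0$ or to $\infty$. Now let $t\to\infty$ in (a) with $h\equiv1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cone}}

The main point is the following claim. There is a constant $C_*$, independent of $n$ and $f$, such that
\begin{equation}\label{eq:euler}
f\in\mathcal C_{n+1}\ \text{ and }\ 0\le\ep\le\frac1{C_*(n+1)}\quad\Longrightarrow\quad f+\ep\mathcal Lf\in\mathcal C_n .
\end{equation}
In Steps 1--3, we fix $f\in\mathcal C_{n+1}$, write $w=\nabla f$, and take $\omega=(\zeta,x)$ with $|\zeta|\le n$.

\paragraph{Step 1: the equation for the gradient.}
For an unmarked particle $i$, let $\omega^{-i}$ be $\omega$ with that particle deleted. Let $K_i(\omega)\in[m,M]$ be its killing rate in $\zeta$, that is, ignoring the marked particle. With $\zeta^i=\zeta-\delta_{x_i}$, set
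\[
Q_iw(\omega)=\gamma\sum_yp(y-x_i)\,w(\zeta^i+\delta_y,x)+\sum_{y,y'}q(y-x_i,y'-x_i)\,w(\zeta^i+\delta_y+\delta_{y'},x).
\]
For the marked particle, set
\[
Q_0w(\omega)=\gamma\sum_yp(y-x)\,w(\zeta,y)+\sum_{y,y'}q(y-x,y'-x)\big(w(\zeta,y)+w(\zeta+\delta_y,y')\big).
\]
Subtracting $\mathcal Lf(\zeta)$ from $\mathcal Lf(\zeta+\delta_x)$ gives $\nabla\mathcal Lf=\mathcal Aw$, where
\begin{equation}\label{eq:A}
\mathcal Aw(\omega)=\sum_{i\ge0}\big(Q_iw(\omega)-(\gamma+1)w(\omega)\big)+\sum_{i\ge1}K_i(\omega)\big(w(\omega^{-i})-w(\omega)\big)-Vw(\omega)
\end{equation}
and
\[
Vw(\omega)=\Phi\big(\Lambda*\zeta(x)\big)\,w(\omega)+\sum_{i\ge1}\Delta_i(\zeta,x)\,w(\zeta^i+\delta_x,x_i).
\]
The first part of $V$ accounts for the death of the marked particle. The second accounts for the additional deaths that it causes, each of which changes $f$ by $f(\zeta^i+\delta_x)-f(\zeta+\delta_x)=-w(\zeta^i+\delta_x,x_i)$.

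The state $(\zeta^i+\delta_x,x_i)$ is obtained from $\omega$ by exchanging the positions of particles $0$ and $i$. This takes $2\|x_i-x\|$ unit moves. By \eqref{eq:move} and \eqref{eq:beta},
\begin{equation}\label{eq:V}
0\le Vw(\omega)\le\beta w(\omega).
\end{equation}

\paragraph{Step 2: moving a particle.}
Let $\omega'$ be obtained from $\omega$ by moving particle $j\ge0$ by one step, and let $\ell=Hw(\omega)-w(\omega')\ge0$. We bound from below each contribution of \eqref{eq:A} to $H\mathcal Aw(\omega)-\mathcal Aw(\omega')$.
\begin{itemize}
\item \emph{Diagonal terms.} The terms $-(\gamma+1)w$ contribute at least $-(n+1)(\gamma+1)\ell$.

\item \emph{Jumps and branching of $i\ne j$.} Applying \eqref{eq:move} term by term gives $HQ_iw(\omega)-Q_iw(\omega')\ge0$.

\item \emph{Jumps and branching of $j$.} The sums $Q_jw(\omega)$ and $Q_jw(\omega')$ involve the same values of $w$; only the weights differ. By \eqref{eq:pq}(iii), $Q_jw(\omega')\le\Gamma Q_jw(\omega)$. Also $Q_jw(\omega)\ge\gamma p_*w(\omega')$, because one of the possible jumps leads to $\omega'$. The contribution is thus at least $(H-\Gamma)\gamma p_*w(\omega')$.

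\item \emph{Killing of $i\ne j$.} Split $K_i$ into the rate in the absence of $j$ and the increase caused by $j$; the increase is zero if $j=0$. The first part is the same in $\omega$ and $\omega'$. By \eqref{eq:move}, it contributes at least $-nM\ell$ in total. In each of $\omega$ and $\omega'$, the increases sum to at most $\beta_0$, by \eqref{eq:influence}. By \eqref{eq:delete} and $w\ge0$, they contribute at least $-\beta_0Hw(\omega)-\beta_0Aw(\omega')$.

\item \emph{Killing of $j$, if $j\ge1$.} In the same way, this contributes at least $-MHw(\omega)-MAw(\omega')$.

\item \emph{The term $V$.} By \eqref{eq:V}, this contributes at least $-\beta Hw(\omega)$.
\end{itemize}
Add these bounds and substitute $Hw(\omega)=w(\omega')+\ell$. We obtain
\[
H\mathcal Aw(\omega)-\mathcal Aw(\omega')\ge-C_*(n+1)\ell+\big[(H-\Gamma)\gamma p_*-(\beta_0+M)(A+1)-\beta\big]w(\omega'),
\]
with $C_*=\gamma+1+2M+\beta_0+\beta$. The bracket is non-negative by \eqref{eq:condH}. Hence $w+\ep\mathcal Aw$ satisfies \eqref{eq:move} when $\ep C_*(n+1)\le1$.

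\paragraph{Step 3: deleting a particle.}
Now let $\omega'=\omega^{-j}$ for some $j\ge1$, and let $\ell=Aw(\omega)-w(\omega')\ge0$. The contributions to $A\,\mathcal Aw(\omega)-\mathcal Aw(\omega')$ are as follows.
\begin{itemize}
\item \emph{Jumps and branching of $i\ne j$.} By \eqref{eq:delete}, $AQ_iw(\omega)-Q_iw(\omega')\ge0$. The corresponding diagonal terms contribute at least $-n(\gamma+1)\ell$.

\item \emph{Jumps and branching of $j$.} These occur only in $\omega$. Including the diagonal term, they contribute at least $-(\gamma+1)Aw(\omega)$.

\item \emph{Killing of $i\ne j$.} The rates $K_i(\omega')$ are common to both states, and contribute at least $-nM\ell$ by \eqref{eq:delete}. The non-negative increases caused by $j$ occur only in $\omega$, and contribute at least $-\beta_0Aw(\omega)$.

\item \emph{Killing of $j$.} This contributes $AK_j(\omega)(w(\omega')-w(\omega))\ge mAw(\omega')-MAw(\omega)$.

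\item \emph{The term $V$.} By \eqref{eq:V}, this contributes at least $-\beta Aw(\omega)$.
\end{itemize}
Substituting $Aw(\omega)=w(\omega')+\ell$, we obtain
\[
A\,\mathcal Aw(\omega)-\mathcal Aw(\omega')\ge-C_*(n+1)\ell+\big[mA-(\gamma+1+\beta_0+M+\beta)\big]w(\omega').
\]
The bracket is non-negative by \eqref{eq:condA}. This completes the proof of \eqref{eq:euler}.

\paragraph{Step 4: passage to the semigroup.}
Let $f\in\mathcal C$, $t\le1/(2C_*)$ and $k\ge n$. Applying \eqref{eq:euler} $k$ times, starting from $\mathcal C_{n+k}$, shows that
\[
f_k:=\big(\mathrm{Id}+\tfrac tk\mathcal L\big)^kf\in\mathcal C_n .
\]
Fix $\xi$ and take $k\ge|\xi|$. Each transition adds at most one particle, and the total rate of transitions from a configuration $\zeta$ is at most $C_*|\zeta|$. So $f_k(\xi)$ is the expectation of $f$ after $k$ steps of a Markov chain started from $\xi$. This chain has the same jump chain as the BRWNLC, with geometric holding times in place of exponential ones. Since the BRWNLC does not explode, $f_k(\xi)\to P_tf(\xi)$ as $k\to\infty$.

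The inequalities \eqref{eq:move} and \eqref{eq:delete} are preserved under pointwise limits, so $P_tf\in\mathcal C$. The semigroup property extends this to all $t$.\qed

\subsection{Proof of Lemma~\ref{lem:test}}

Call a change of $\omega$ \emph{elementary} if it is one of the moves or deletions in \eqref{eq:move} and \eqref{eq:delete}. By concavity, $1-e^{-\Gamma a}\le\Gamma(1-e^{-a})$ for $a\ge0$.

In case (a), $\nabla f(\zeta,x)=e^{-\langle\zeta,h\rangle}(1-e^{-h(x)})$. An elementary change multiplies this by at most $e\Gamma$.

In case (b), $\nabla G_Y$ is a sum of gradients of the same form, with $h=p(y-\cdot)$ for $y\in Y$. So an elementary change multiplies $\nabla G_Y$ by at most $e\Gamma$. Also $0\le\nabla G_Y(\zeta,x)\le\sum_yp(y-x)\le1$. Hence an elementary change alters $G_Y(\zeta)$ by at most $1$, and $\chi'(G_Y(\zeta))$ by a factor at most $e$. Finally,
\[
\nabla f(\zeta,x)=\int_0^{\nabla G_Y(\zeta,x)}\chi'(G_Y(\zeta)+s)\,ds
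\]
is within a factor $e$ of $\nabla G_Y(\zeta,x)\,\chi'(G_Y(\zeta))$. Altogether, an elementary change multiplies $\nabla f$ by at most $e^4\Gamma\le\min(H,A)$.\qed

\section{Remaining proofs (block construction)}\label{sec:blocks}

By \eqref{eq:compare}, a lower bound on growth may be proved for a pruned process of our choice. We prune so as to obtain independent families of bounded size.

\subsection{Oriented percolation}

Let the points $(z,n)\in\Z\times\N_0$ with $z+n$ even be open independently with probability $1-\ep_0$. For $Z_0\subset2\Z$, define $\eta_0^{Z_0}=Z_0$, and let $\eta^{Z_0}_{n+1}$ consist of the neighbours of those $z\in\eta^{Z_0}_n$ for which $(z,n)$ is open. We fix $\ep_0>0$ small enough that the following standard facts hold \cite{Dur84,DS88}; see also \cite[Lemma~2.1]{BCC26} for a summary.
\begin{itemize}
\item For $Z_0\ne\emptyset$, the process $\eta^{Z_0}$ dies out with probability at most $\min(\frac12,Ce^{-c|Z_0|})$.
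\item For $|z|\le cn$, the probability that $\eta^{\{0\}}$ survives and $z\in\eta_n^{2\Z}\setminus\eta_n^{\{0\}}$ is at most $Ce^{-cn}$.
\item If $n$ is even and $Z$ is a set of $k$ consecutive even integers, then $\P(|\eta^{2\Z}_n\cap Z|<k/2)\le Ce^{-ck}$.
\end{itemize}
If $\eta^{Z_0}$ survives, then so does $\eta^{\{z\}}$ for some $z\in Z_0$. A union bound therefore gives a constant $c_2>0$ such that, for even $n$, for $Z$ as above and for $Z_0,Z\subset[-c_2n,c_2n]$,
\begin{equation}\label{eq:perc}
\P\big(|\eta_n^{Z_0}\cap Z|<k/2\big)\le\min\big(\tfrac12,Ce^{-c|Z_0|}\big)+Ce^{-ck}.
\end{equation}

\subsection{A pruned process which percolates}

Fix a unit vector $\mathbf e$ and a velocity $v\in\R^d$. Given $T>0$ and $L,J\in\N$, define moving boxes
\[
U_z(t)=tv+zL\mathbf e+\big[-\tfrac12L,\tfrac12L\big]^d,\qquad\hat U_z(t)=tv+zL\mathbf e+\big[-\tfrac9{10}L,\tfrac9{10}L\big]^d .
\]
For $z+n$ even, say that $z$ is \emph{filled at step $n$} if there are at least $J$ particles in $U_z(nT)$ at time $nT$.

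\begin{lemma}\label{lem:block}
Suppose that \eqref{eq:pq}--\eqref{eq:Lambda} hold, and that either
\begin{enumerate}
\item[(1)] $v=0$ and $\gamma\ge\gamma_1$, for a constant $\gamma_1=\gamma_1(p,q,\Phi,\kappa,R)$; or
\item[(2)] $I(v)<1-m$, and $N$ is large enough in terms of $v$ and the other parameters.
\end{enumerate}
Then there exist $T,L,J$, independent of $\mathbf e$, with the following property. From any initial configuration, one can couple a pruned process with the oriented percolation so that every site of $\eta^{Z_0}_n$ is filled at step $n$, for all $n$. Here $Z_0$ is the set of sites filled at step $0$.
\end{lemma}

\begin{proof}
We will choose $m'\in(m,1)$ and $J'\in\N$ below. At time $nT$, for each filled $z$, keep $J$ particles in $U_z(nT)$ and call them the \emph{family} of $z$. Remove all other particles. Until time $(n+1)T$, descendants stay in their family, and we prune as follows.
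\begin{itemize}
\item A particle of the family of $z$ is removed when it leaves $\hat U_z(t)$.
\item A whole family is removed if its size exceeds $J'$.
\item Further particles are removed at random, so that the total rate of killing and random removal of a particle at $x$ equals $m'+M\sum_y\Lambda(x-y)$. The sum runs over the positions $y$ of the other members of its own family.
\end{itemize}
Since $\Phi(k)\le m+Mk$, and since the boxes $\hat U_z$ and $\hat U_{z\pm2i}$ are at distance at least $iL/5$, the last rule can be implemented as soon as
\begin{equation}\label{eq:sep}
L\ge5R\qquad\text{and}\qquad\frac{2MJ'}N\sum_{i\ge1}e^{-\kappa iL/5}\le m'-m .
\end{equation}
Given the past, different families then evolve independently. It therefore suffices to show that, whatever its starting positions, the family of $z$ fills both $z-1$ and $z+1$ with probability at least $1-\ep_0$. By translation, take $n=0$.

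We first ignore the size limit $J'$ and the term involving $\Lambda$. By the many-to-one formula, a particle started at $x\in U_z(0)$ has on average
\begin{equation}\label{eq:mean}
e^{(1-m')T}\,\P\big(x+X_t\in\hat U_z(t)\ \forall t\le T,\ \ x+X_T\in U_{z\pm1}(T)\big)
\end{equation}
descendants in $U_{z\pm1}(T)$. We make this at least $2$, uniformly in $x$.

In case (1), take $m'=(1+m)/2$ and $L=\lceil\sqrt{\gamma T}\rceil$. As $\gamma\to\infty$, the process $(X_{sT}/L)_{s\le1}$ converges in law to a centred, non-degenerate Brownian motion whose law does not depend on $T$. For large $\gamma$, the probability in \eqref{eq:mean} is therefore at least a constant $c_0>0$ that does not depend on $T$. Choose $T$ with $c_0e^{(1-m')T}\ge2$.

In case (2), note that $I$ is finite because $p>0$, and hence continuous. Choose $m'>m$ and $\delta>0$ such that $I(u)<1-m'-\delta$ whenever $\|u-v\|\le2d\delta$. Take $L=\lceil\delta T\rceil$. Consider the straight path from $x$ at time $0$ to $Tv+(z\pm\frac7{10})L\mathbf e$ at time $T$. For large $T$, its velocity $u$ satisfies $\|u-v\|\le2d\delta$. The event in \eqref{eq:mean} occurs if $x+X$ stays within $L/10$ of this path. That has probability at least $e^{-(I(u)+o(1))T}$, by Cram\'er's theorem applied on successive time intervals of large fixed length. The bound is uniform in $x$, by using a finite net of velocities. Choose $T$ large, and such that $L\ge5R$.

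In both cases, the number of descendants of one particle has second moment at most $2e^{2T}$. By Chebyshev's inequality, we can choose $J$ so that both targets receive at least $J$ particles with probability at least $1-\ep_0/3$. Next, choose $J'$ so that a Yule process started from $J$ individuals exceeds $J'$ by time $T$ with probability at most $\ep_0/3$. In case (1), the constants $T,J,J'$ do not depend on $\gamma$ or $\Lambda$.

It remains to bound the probability that the term involving $\Lambda$ causes a death. This is at most
\begin{equation}\label{eq:collide}
M\int_0^T\E\Big[\sum_{i\ne i'}\Lambda\big(x_i(t)-x_{i'}(t)\big)\Big]dt,
\end{equation}
where the sum is over ordered pairs of particles in the free process started from the $J$ particles. In case (2), this is at most $C(J,T)M/N$.

In case (1), condition on the genealogy. If the ancestral lines of two particles have been separate for time $s$, the difference of their positions takes any given value with probability at most $C(1+\gamma s)^{-1/2}$, where $C$ depends only on $p$. Since $\sum_x\Lambda(x)\le1$, dominated convergence shows that \eqref{eq:collide} tends to $0$ as $\gamma\to\infty$, uniformly in $\Lambda$ and in the starting positions.

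Thus \eqref{eq:collide} is at most $\ep_0/3$, and \eqref{eq:sep} holds, for large $\gamma$ in case (1) and for large $N$ in case (2).
\end{proof}

We now fix $\gamma_0$ to be the larger of $\gamma_1$ and the bound required in Section~\ref{sec:cone}.

\subsection{Proof of Proposition~\ref{prop:growth}}

Take $T,L,J$ from case (1) of Lemma~\ref{lem:block}, and define $\alpha$ by
\[
4\alpha=1-\exp\Big(-\min_{y\in[-L,L]^d\cap\Z^d}p(y)\Big).
\]
By translation, take $x=0$. For (i) and (ii) we use $\mathbf e=\mathbf e_1$. If at least half of the sites $2,4,\dots,2k'$ are filled at some step, then $G_{Y(0,k')}\ge2\alpha k'$ at that time.

\paragraph{Proof of (i).}
We may assume that $t\ge2$. Write $t=1+s+nT$ with $n$ even and $s\in[1,1+2T)$, and construct a pruned process in three stages.

First, run the BRWNLC until time $1$. By Lemma~\ref{lem:convert} and Markov's inequality, at least $ck$ sites of $Y(0,k)$ are then occupied, except with probability $e^{-ck}$.

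Second, keep one particle at each of these sites. During the next $s$ units of time, raise the killing rate to the constant $M$. The particles then evolve independently. Each has at least $J$ descendants at its starting site at the end of this stage with probability at least $c$. Except with probability $Ce^{-ck}$, this fills a set $Z_0\subset\{2,4,\dots,2k\}$ with $|Z_0|\ge ck$.

Third, use the pruned process of Lemma~\ref{lem:block} for $n$ steps. If $C_1$ is large enough, then \eqref{eq:perc} applies with $Z=\{2,4,\dots,2k'\}$. Writing $G=G_{Y(0,k')}$, we get
\[
\P\big(G(\uxi_t)<2\alpha k'\big)\le C(e^{-ck}+e^{-ck'}).
\]

Let $\chi(a)=1/(1+e^{3\alpha k'/2-a})$. Then $\chi''/\chi'=1-2\chi\in[-1,1]$, so $\chi\circ G\in\mathcal C$ by Lemma~\ref{lem:test}. By \eqref{eq:compare},
\[
\P_\xi\big(G(\xi_t)<\alpha k'\big)\le2\,\E_\xi\big[1-\chi(G(\xi_t))\big]\le2\,\E\big[1-\chi(G(\uxi_t))\big]\le2e^{-\alpha k'/2}+2\,\P\big(G(\uxi_t)<2\alpha k'\big).
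\]
This proves (i).

\paragraph{Proof of (ii).}
Keep a single particle at $0$, and run only the second and third stages, with $k'=k$. The site $0$ is filled after the second stage with probability at least $c$. For large $k$, it follows from \eqref{eq:perc} that $\P(G(\uxi_t)\ge2\alpha k)\ge c_3$, for a constant $c_3>0$. By \eqref{eq:compare},
\[
\P_\xi\big(G(\xi_t)\ge\alpha k\big)\ge\E_\xi[\chi(G(\xi_t))]-\chi(\alpha k)\ge\tfrac12c_3-e^{-\alpha k/2}.
\]
This is at least $c_3/4$ for $k\ge k_0$, if $k_0$ is large.

\paragraph{Proof of (iii).}
Use the same construction in direction $\mathbf e$, up to time $t-1$, and let $v_0=c_2L/(2T)$. Apply \eqref{eq:perc} to a set $Z$ of large fixed size located at $tv_0/L$. With probability bounded away from zero, $\uxi_{t-1}$ has a particle within bounded distance of $tv_0\mathbf e$. Theorem~\ref{th:comp}(b) completes the proof.\qed

\subsection{Proof of Corollary~\ref{cor:N}}

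Theorem~\ref{th:comp}(b) and \eqref{eq:outer2} give the following criterion. Suppose that, along a sequence of times $t\to\infty$, a pruned process started from $\delta_0$ has a particle within distance $o(t)$ of $tv$ with probability bounded away from zero. Then $v\in S$.

If $N\le N'$, the BRWNLC with kernel $\Lambda_1/N$ is a pruned process for the one with kernel $\Lambda_1/N'$. The criterion and Theorem~\ref{th:shape} give $S_N\subset S_{N'}$.

Particles are killed at rate at least $m$, so the expected number of particles in a set $tB$ at time $t$ is at most $e^{(1-m)t}\P(X_t\in tB)$. By Cram\'er's theorem, this tends to zero if $B$ is a small closed ball around a point outside $\mathcal I$. Hence $S_N\subset\mathcal I$.

Conversely, let $I(v)<1-m$ and let $N$ be large. A single particle fills the site $0$ at time $1$ with positive probability. By case (2) of Lemma~\ref{lem:block} and \eqref{eq:perc}, a pruned process then has a particle within bounded distance of $nTv$ at time $1+nT$, with probability bounded away from zero for large even $n$. By the criterion, $v\in S_N$.

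The set $\mathcal I$ is compact by \eqref{eq:pq}(ii). Since $I$ is convex and vanishes at $\E[X_1]$, the set $\{I<1-m\}$ is dense in $\mathcal I$. The sets $S_N$ thus increase, and their union is dense in $\mathcal I$. It follows that $d_H(S_N,\mathcal I)\to0$.\qed

\end{document}
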